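\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{Points, and how they keep in touch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The quadratic part of the spectral action suggests that bosons of very high momentum do not connect distinct points. I will derive the high momentum limit of the full action, to all orders in the scalar, gauge and graviton fields, for any smooth cutoff, and with an error bound uniform in the volume. The known quadratic term is joined by the action of a slowly varying potential, produced by the beats of the fast fields. For gauge fields of fixed amplitude the new term is of the same order as the old one, and it couples separated wave packets. For helical gravitons of fixed amplitude it dominates, and the action grows as the square of the momentum instead of tending to a constant.
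\end{abstract}

How does a physicist find out that two points belong to the same space? The usual way is to disturb a field near one of them and to look for an effect near the other. Fine details need short wavelengths. If the effect were to disappear for short enough waves, there would be little operational sense left in calling two points close.

It has been argued~\cite{Lizzi,KLV} that this happens for the \emph{spectral action}~\cite{CC}
\be
S[D]=\Tr\chi(D^2/\Lambda^2),
\ee
where $D$ is the Dirac operator, $\chi$ a cutoff function and $\Lambda$ a scale. Kurkov, Lizzi and Vassilevich~\cite{KLV} took $\chi(x)=e^{-x}$ and used the form factors of Barvinsky and Vilkovisky~\cite{BV}. For gravitons $h$, a scalar $\phi$ and a gauge field of momenta much larger than $\Lambda$, they found the quadratic action
\be
\frac{\Lambda^4}{(4\pi)^2}\int \dd^4x\Big[-\tfrac32h_{\mu\nu}h_{\mu\nu}+8\phi\frac1{-\del^2}\phi+8F_{\mu\nu}\frac1{(-\del^2)^2}F_{\mu\nu}\Big].\label{old}
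\ee
Its Green's functions are supported at coinciding points. The gauge term had been obtained for general cutoffs, and on the torus, by Iochum, Levy and Vassilevich~\cite{ILV}. The same asymptotics was later shown to give a vanishing spectral dimension~\cite{ASZ}, and it is reviewed in~\cite{Vas,DKL}. These results concern second order in the fields. Higher vertices can be written with divided differences~\cite{vS}, and there is a recent power counting for the associated matrix model~\cite{HNR}, but I know of no determination of the high momentum limit of the full action.

There is a simple reason to expect a difference. A fast field takes a slow fermion far above the cutoff, but a second fast field can bring it back. Two fast waves thus act as a slow potential, which the cutoff does not suppress. The square of this potential is quartic in the fields, and \eqref{old} cannot contain it. I will show that this potential, added to \eqref{old}, gives the whole leading behaviour.

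The tools are borrowed. The correctors and the Bloch decomposition used below are standard in homogenization~\cite{BLP}; see~\cite{KL} for Dirac operators with an oscillating mass. Downes, Levitin and Vassiliev~\cite{DLV} found that a helical metric on the three-torus shifts the zero eigenvalue of the Dirac operator at second order. The graviton part of my potential is a local, four-dimensional form of their shift. It acts as an axial torsion, whose low energy spectral action was computed in~\cite{HPS}.

\bigskip

Let me fix the setting. I put $\Lambda=1$ and work on the Euclidean torus of side $L\ge1$, with periodic spinors valued in $\mathbb C^4\otimes\mathbb C^N$. The cutoff is real, smooth, and rapidly decreasing with all its derivatives, and
\[
f(t)=\chi(t^2),\qquad f_0=\int_0^\infty \dd x\,x\chi(x),\qquad f_2=\int_0^\infty \dd x\,\chi(x).
\]
The $\gamma^a$ are Hermitian, $\gamma_5=\gamma^1\gamma^2\gamma^3\gamma^4$, and $\gamma^{ab},\gamma^{abc}$ are antisymmetrized products. I write $P_\mu=-i\del_\mu$ and $D_0=\gamma^\mu P_\mu$.

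For the metric $g=1+h$ I choose the symmetric frame $e=(1+h)^{-1/2}$, and I let spinors be half-densities. If $[e_a,e_b]=C_{abc}e_c$, the spin connection then contributes only $\frac i8\gamma^{abc}C_{abc}$, so that
\be
D=\tfrac12\{\Gamma^\mu,P_\mu\}+\tfrac i4\gamma^{abc}e_{ad}\,(\del_de\;e^{-1})_{bc}+V,\qquad
\Gamma^\mu=\gamma^ae_{a\mu},\quad V=\gamma^aA_a+\gamma_5\phi.\label{D}
\ee
Here $A_a$ and $\phi$ are Hermitian $N\times N$ matrices. All fields are smooth. As in~\cite{KLV}, $h$ is transverse and traceless, and I take $\del_aA_a=0$.

Write $a(x)=\sum_p\hat a(p)e^{ipx}$. I will say that the fields are \emph{above $K$} if $\hat h(p)$ and $\hat V(p)$ vanish for $|p|<K$. Any superposition of such modes is allowed. Its size is measured by
\be
\eta=\frac1K\sum_p\big(|p|\,|\hat h(p)|+|\hat V(p)|\big),\qquad w=\eta^2K .
\ee
For a wave packet of momentum about $K$, the number $\eta$ is comparable to the amplitude of $h$, or to the amplitude of $V$ divided by $K$. Define $Q$ by $\hat Q(p)=-\slashed p^{-1}\hat V(p)$, and set
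\be
\mathcal W=\tfrac i{16}\gamma^{abc}\,h_{bd}\,\del_ah_{dc}+\tfrac12(VQ+Q^*V).\label{W}
\ee
The \emph{beat potential} $W$ is the part of $\mathcal W$ with momenta $|q|<K$. It is Hermitian and of size $O(w)$. Finally, let
\be
S_{\rm KLV}=c_L\int \dd^4x\,\tr_N\Big[-\tfrac32h_{\mu\nu}h_{\mu\nu}+8\phi\frac1{-\del^2}\phi+16A_\mu\frac1{-\del^2}A_\mu\Big],\qquad
c_L=-\frac1{2L^4}\sum_kk^2\chi'(k^2).\label{KLV}
\ee
Since $c_L\to f_0/(4\pi)^2$ as $L\to\infty$, this is \eqref{old} for a general cutoff.

\begin{theorem}\label{main}
Given $\chi$, $N$ and $w_0>0$, there are constants $\eta_0>0$ and $C$ with the following property. For all $L,K\ge1$ and all fields above $K$ with $\eta\le\eta_0$ and $w\le w_0$,
\be
\big|\,S[D]-S[D_0+W]-S_{\rm KLV}\,\big|\le CL^4\Big(\eta^3+\eta w^2+\frac{\eta^2}K\Big).\label{result}
\ee
\end{theorem}

Per unit volume $S_{\rm KLV}$ is $O(\eta^2)$, and we will see that $S[D_0+W]-S[D_0]$ is $O(w^2)$. The error is smaller than $\eta^2+w^2$ by a factor $\eta+1/K$. The scalar and gauge fields need not be weak: their amplitude may be as large as $\sqrt K$.

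The proof replaces $D$ by a similar operator which is not self-adjoint, so I first need a Taylor formula which tolerates this. Let $\|X\|$ be the norm of $X$ as a map from the Sobolev space $H^1$ to $L^2$. Call $\D$ \emph{admissible}, with constant $C_0$, if $\|\D\|\le C_0$ and if for every non-real $z$ the resolvent $R(z)=(\D-z)^{-1}$ maps $L^2$ to $H^1$ with norm at most $C_0(1+|z|)/|\mathrm{Im}\,z|$.

Put $u(t)=(t-i)^5f(t)$ and $\tilde u(x+iy)=\theta(y)\sum_{m\le M}u^{(m)}(x)(iy)^m/m!$, where $\theta$ is a bump function equal to $1$ near $0$ and $M$ is large. Then $\bar\del\tilde u$ is $O(|y|^M)$ times a rapidly decreasing function of $x$. For admissible $\D$ define
\be
S[\D]=\frac1\pi\int \dd^2z\;\bar\del\tilde u(z)\,\Tr\big[R(i)^5R(z)\big].\label{HS}
\ee
For self-adjoint $\D$ this is $\Tr f(\D)$, by the Helffer--Sj\"ostrand formula $u(\D)=\pi^{-1}\int\dd^2z\,\bar\del\tilde u\,R(z)$~\cite{Davies}. It is unchanged by similarity transformations.

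\begin{lemma}
For admissible $\D$ and $j\le2$ there are symmetric $j$-linear forms $\tau_j^\D$, with $\tau_0^\D=S[\D]$, which are bounded by $CL^4\prod\|X_i\|$. If $\D+X$ is also admissible and $1\le n\le3-j$, then
\be
\tau_j^{\D+X}(X_1,\dots,X_j)=\sum_{r<n}\binom{j+r}j\tau_{j+r}^\D(X_1,\dots,X_j,X,\dots,X)+O\Big(L^4\|X\|^n\prod\|X_i\|\Big).\label{taylor}
\ee
The constants depend only on $\chi$, $N$ and $C_0$.
\end{lemma}

\begin{proof}
Define $\tau_j^\D$ by taking $1/j!$ times the $j$th derivative with respect to $\D$ under the integral in \eqref{HS}. Replace each resolvent $R'$ of $\D+X$ by
\[
R'=\sum_{r<n}(-1)^rR(XR)^r+(-1)^nR(XR)^{n-1}XR' .
\]
The terms of degree less than $n$ in $X$ give the sum in \eqref{taylor}. In every term each $X$ or $X_i$ stands immediately to the left of a resolvent, so it costs its norm times at most $C_0(1+|z|)/|\mathrm{Im}\,z|$. Every term also contains five further resolvents at $z=i$, each equal to $(1+P^2)^{-1/2}$ times a bounded operator. We have $\Tr(1+P^2)^{-5/2}\le CL^4$ for $L\ge1$, so H\"older's inequality for Schatten norms bounds the trace. The powers of $(1+|z|)/|\mathrm{Im}\,z|$ are absorbed by $\bar\del\tilde u$.
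\end{proof}

I drop the superscript when $\D=D_0$. In an eigenbasis of $D_0$ one obtains the familiar expressions~\cite{vS}
\be
\tau_1(X)=\Tr f'(D_0)X,\qquad \tau_2(X,X)=\tfrac12\sum_{i,j}f'[\lambda_i,\lambda_j]\,X_{ij}X_{ji},\label{tau}
\ee
where $f'[\lambda,\mu]=(f'(\lambda)-f'(\mu))/(\lambda-\mu)$. For every $M$,
\be
|f'[\lambda,\mu]|\le C_M(1+|\lambda|)^{-M}(1+|\mu|)^{-1}\qquad\text{if }|\lambda|\le|\mu|.\label{dd}
\ee
Both forms conserve momentum, by translation invariance. Moreover $f'(\slashed k)=2\chi'(k^2)\slashed k$ is odd in $k$, and hence
\be
\tau_1(a)=0\quad\text{for every matrix valued function }a(x).\label{odd}
\ee

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Removing the fast potential.} I estimate functions in the norm $\sum_p|\hat a(p)|$, which is submultiplicative and dominates the supremum. In this norm $h$ and $Q$ are $O(\eta)$, while $\del h$, $\del Q$ and $V$ are $O(\eta K)$.

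Write $D=\Gamma^\mu P_\mu+U$ and expand $e=1-\frac12h+\frac38h^2+\dots$ in \eqref{D}. The terms of $U$ linear in $h$ vanish, because $h$ is symmetric and transverse. Therefore
\[
U=V+\tfrac i{16}\gamma^{abc}h_{bd}\del_ah_{dc}-\tfrac{3i}{16}\gamma^a\del_\mu(h^2)_{a\mu}+O(\eta^3K).
\]
Let $T=1+Q+Q_2$, with $Q_2$ quadratic in the fields and still to be chosen. As operators,
\be
DT=\Gamma^\mu TP_\mu+J,\qquad J=-i\Gamma^\mu\del_\mu T+UT .
\ee
The part of $J$ linear in the fields is $-i\gamma^\mu\del_\mu Q+V=0$. This equation and its adjoint give $VQ-Q^*V=-i\del_\mu(Q^*\gamma^\mu Q)$. Using also $\del_\mu h_{a\mu}=0$, the quadratic part of $J$ becomes
\[
-i\gamma^\mu\del_\mu Q_2+\mathcal W-i\del_\mu Z^\mu,\qquad
Z^\mu=\tfrac3{16}\gamma^a(h^2)_{a\mu}-\tfrac12\gamma^ah_{a\mu}Q+\tfrac12Q^*\gamma^\mu Q .
\]
Choose $\hat Q_2(0)=0$ and, for $q\neq0$,
\[
\hat Q_2(q)=-\slashed q^{-1}\big(\hat{\mathcal W}(q)-\hat W(q)+q_\mu\hat Z^\mu(q)\big).
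\]
Now $\mathcal W-W$ is $O(\eta^2K)$ and has momenta at least $K$, while $Z=O(\eta^2)$ and $\del Z=O(\eta^2K)$. Hence $Q_2=O(\eta^2)$ and $\del Q_2=O(\eta^2K)$. It follows that $J=W+O(\eta^3K)$, and that $T$ is invertible for small $\eta_0$. Thus
\be
\D:=T^{-1}DT=D_0+W+X,\qquad X=(Y_1^\mu+Y_2^\mu+Y_3^\mu)P_\mu+W_3 .
\ee
Here $Y_1^\mu=[\gamma^\mu,Q]-\frac12\gamma^ah_{a\mu}$ is $O(\eta)$ and has momenta at least $K$. The function $Y_2$ is quadratic in the fields and $O(\eta^2)$. The remainders are $Y_3=O(\eta^3)$ and $W_3=O(\eta w)$. In particular $\|X\|\le C\eta$.

\emph{Expanding the trace.} Since $D$ is self-adjoint and $T^{\pm1}$ are bounded, the resolvent of $\D$ is bounded on $L^2$ by $C/|\mathrm{Im}\,z|$. For small $\eta_0$ we also have $\|\psi\|_{H^1}\le C(\|\D\psi\|_{L^2}+\|\psi\|_{L^2})$. So $\D$ is admissible with a constant independent of $K$ and $L$, and so is $D_0+W$.

Apply the Lemma at $D_0+W$ with $j=0$, and then move the base point to $D_0$ with $j=1,2$. Using $2\eta^2w\le\eta^3+\eta w^2$, this gives
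\[
S[D]=S[D_0+W]+\tau_1(X)+2\tau_2(X,W)+\tau_2(X,X)+O\big(L^4(\eta^3+\eta w^2)\big).
\]
We have $\tau_1(W_3)=0$ by \eqref{odd}. Momentum conservation gives $\tau_1(Y_1P)=0$ and $\tau_2(Y_1P,W)=0$. The bounds of the Lemma put all remaining terms in the error, except for
\[
S_2=\tau_1(Y_2P)+\tau_2(Y_1P,Y_1P).
\]
We have thus proved \eqref{result} with $S_2$ in place of $S_{\rm KLV}$.

\emph{The quadratic term.} Multiply the fields by $t$ and let $t\to0$ at fixed $K$. The error just obtained is $O(t^3)$, and $S[D_0+W]-S[D_0]=O(t^4)$ by \eqref{odd}. So $S_2$ is the coefficient of $t^2$ in $S[D]$, and it may be computed from $D$ itself:
\[
S_2=\tau_1\big(\tfrac38\gamma^a(h^2)_{a\mu}P_\mu\big)+\tau_2(D_1,D_1),\qquad D_1=V-\tfrac12\gamma^ah_{a\mu}P_\mu .
\]
Cubic symmetry gives $\sum_k2\chi'(k^2)k_\mu k_\nu=-c_LL^4\delta_{\mu\nu}$. The first term is therefore exactly the graviton term of \eqref{KLV}.

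In the second term, the matrix element of $D_1$ from $k$ to $k+p$ is $v=\hat V(p)-\frac12\gamma^a\hat h_{a\mu}(p)k_\mu$. By transversality $k$ may be replaced here by $k+p$. Hence, by \eqref{dd}, the pairs with both momenta at least $K/3$ contribute $O(L^4\eta^2K^{-M})$ for every $M$. In the other pairs one momentum is below $K/3$ and the other above $2K/3$, and dropping $f'$ at the larger one costs no more. What remains is
\[
\sum_p\sum_{|k|<K/3}\sum_{\lambda=\pm|k|}f'(\lambda)\,\tr\big[\pi_\lambda\,v^*(\lambda-\slashed k-\slashed p)^{-1}v\big],
\]
where $\pi_\lambda$ are the spectral projections of $\slashed k$. Insert
\[
(\lambda-\slashed k-\slashed p)^{-1}=-\slashed p^{-1}+\slashed p^{-1}(\slashed k-\lambda)\slashed p^{-1}+O(k^2|p|^{-3}),
\]
and extend the sums of the polynomial terms to all $k$. Three terms are not immediately $O(L^4\eta^2/K)$.

The first is $-2\chi'(k^2)\tr\slashed k\hat V^*\slashed p^{-1}\hat V$, which is odd in $k$ and sums to zero. The second is the mixed $hV$ term with one $\slashed p^{-1}$. After the sum over $k$ it contains $\gamma^\mu\gamma^a\hat h_{a\mu}$, which vanishes because $h$ is traceless. The third is
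\[
\sum_{p,k}2\chi'(k^2)\tr\big(\slashed k\hat Q^*\slashed k\hat Q-k^2\hat Q^*\hat Q\big)=c_LL^4\sum_p\tr\hat Q^*\big(4\hat Q-\gamma^\mu\hat Q\gamma^\mu\big).
\]
In the Landau gauge $\hat Q=\hat Q_A+\hat Q_\phi$, where $\hat Q_A$ is a combination of the $\gamma^{ab}$ and $\hat Q_\phi$ of the $\gamma^a\gamma_5$. These two parts are orthogonal, with $\gamma^\mu\hat Q_A\gamma^\mu=0$ and $\gamma^\mu\hat Q_\phi\gamma^\mu=2\hat Q_\phi$. The sum is therefore
\[
c_LL^4\sum_p\tr_N\big(16\hat A_\mu^*\hat A_\mu+8\hat\phi^*\hat\phi\big)/p^2 .
\]
Thus $S_2=S_{\rm KLV}+O(L^4\eta^2/K)$.
\end{proof}

The last step recovers the three coefficients of \eqref{old} without the heat kernel. It also answers a question left open in~\cite{KLV}, namely why the larger terms expected for a generic Laplacian cancel. For a first order operator the leading effect of a fast field is a potential, and by \eqref{odd} a potential has no first order effect on the trace.

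It does have a second order effect. Let $h=0$ and keep $\sum_p|\hat V(p)|$ bounded, but not small. Then $\eta$ and $w$ are both $O(1/K)$, and the Theorem and the Lemma give
\be
S[D]-S[D_0]=S_{\rm KLV}+\tau_2(W,W)+O(L^4K^{-3}).\label{matter}
\ee
\emph{Only the quadratic and the quartic terms survive at order $K^{-2}$.} By \eqref{tau} the quartic one is
\be
\tau_2(W,W)=\sum_{k,q}\Big\{(x\chi')[k^2,l^2]\,\tr\hat W(q)^*\hat W(q)+\chi'[k^2,l^2]\,\tr\slashed k\,\hat W(q)^*\,\slashed l\,\hat W(q)\Big\},\quad l=k+q .
\ee
Its form factors are evaluated at the beat momentum $q$, which need not be large.

From now on I take $N=1$, as in \eqref{old}. With a tilde denoting $(-\del^2)^{-1}$, the potential \eqref{W} is
\be
\mathcal W=i\gamma^{\mu\nu\rho}\Big(\tfrac1{16}h_{\nu\sigma}\del_\mu h_{\sigma\rho}+A_\mu\del_\nu\tilde A_\rho\Big)+i\gamma_5\gamma^{\mu\nu}\big(\phi\,\del_\mu\tilde A_\nu+A_\mu\del_\nu\tilde\phi\big).\label{abelian}
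\ee
For a single real scalar it vanishes, and \eqref{old} is then the correct leading term to all orders in the field. For photons and gravitons it is an axial field, given by the helicity density of the wave.

A constant axial field $B=i\gamma_5\slashed\beta$, with $|\beta|=b$, can be treated exactly. Split $k$ into parts parallel and orthogonal to $\beta$. Then $B$ commutes with $\slashed k_\perp$ and anticommutes with $\slashed k_\parallel$, so $(\slashed k+B)^2$ has the double eigenvalues
\be
k_\parallel^2+(|k_\perp|\pm b)^2 .\label{eig}
\ee
Joining the two signs into one integral over $r\in\mathbb R$,
\be
\int\frac{\dd^4k}{(2\pi)^4}\tr\chi\big((\slashed k+B)^2\big)=\frac{8\pi}{(2\pi)^4}\int_{\mathbb R^2}\dd r\,\dd k_\parallel\,(r+b)^2\chi(r^2+k_\parallel^2)=\frac{f_0+2f_2b^2}{4\pi^2}.\label{const}
\ee
For example, the photon $A=a(\cos Kx^3,\sin Kx^3,0,0)$ has $W=-ia^2K^{-1}\gamma^{123}$. In infinite volume, and with $\Lambda$ restored, it changes the action density by
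\be
\frac1{K^2}\Big(\frac{f_0\Lambda^4a^2}{\pi^2}+\frac{f_2\Lambda^2a^4}{2\pi^2}\Big)+O(K^{-3}).
\ee
The second term is missing from \eqref{old}, and raising $K$ does not reduce its relative weight.

\bigskip

I can now return to the two points of the opening. Let
\[
\Sigma(\vartheta)=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{pmatrix}
\]
be the circular polarization tensor in the $(1,2)$ plane. For a smooth real envelope $\rho$ and a carrier momentum $\kappa\in(2\pi/L)\mathbb N$, consider the packets
\be
h_\rho=\sqrt{8/\kappa}\;\mathcal P\big[\rho\,\Sigma(\kappa x^3)\big],\qquad
A_\rho=\mathcal P\big[\rho\,(\cos\kappa x^3,\sin\kappa x^3,0,0)\big].
\ee
Here $\mathcal P$ projects on transverse (traceless) fields and deletes the momenta below $K=\kappa/2$. Expanding its symbol around the carrier momenta shows that $\mathcal P$ changes the bracket by $O(1/\kappa)$, and its gradient by $O(1)$. It also shows that outside the support of $\rho$ the packets are smaller than any power of $1/\kappa$. Let $S(\rho)$ be the action of either kind of packet. The interaction of two packets is
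\[
I=S(\rho_1+\rho_2)-S(\rho_1)-S(\rho_2)+S(0).
\]

\begin{corollary}
Let $f_2\ne0$ and let $L$ be large enough. There is a point $x_0\neq0$ such that any two disjoint neighbourhoods of $0$ and $x_0$ support envelopes $\rho_1,\rho_2$ with the following property. As $\kappa\to\infty$, $I$ has a nonzero limit for gravitons, and $\kappa^2I$ has a nonzero limit for photons. For $\chi(x)=e^{-x}$ this holds for every $x_0\ne0$.
\end{corollary}

\begin{proof}
Put $B_\rho=i\rho^2\gamma^{123}$, and note that $\Sigma\Sigma'=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For gravitons \eqref{abelian} gives $W=B_\rho+O(1/\kappa)$, with $\eta=O(\kappa^{-1/2})$. Theorem~\ref{main} then gives $S(\rho)\to S[D_0+B_\rho]$. If both envelopes are multiplied by a small $t$, it follows that
\[
\lim I=2t^4\tau_2(B_{\rho_1},B_{\rho_2})+O(t^6).
\]
For photons $W=-B_\rho/\kappa+O(\kappa^{-2})$, and $S_{\rm KLV}=16c_L\kappa^{-2}\int\rho^2+O(\kappa^{-3})$, whose leading term is additive for disjoint supports. Then \eqref{matter} gives $\kappa^2I\to2\tau_2(B_{\rho_1},B_{\rho_2})$. It is thus enough to make this last quantity nonzero.

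For functions $\beta,\beta'$ write
\[
\tau_2(i\beta\gamma^{123},i\beta'\gamma^{123})=L^4\sum_q\hat\beta(-q)\,\mathcal K(q)\,\hat\beta'(q).
\]
By \eqref{dd}, $\mathcal K(q)\to0$ as $|q|\to\infty$. By \eqref{const}, $\mathcal K(0)\to f_2/2\pi^2$ as $L\to\infty$. So for large $L$ the function $\mathcal K$ is not a polynomial, and the corresponding kernel in position space has a point $x_0\neq0$ in its support. Hence the form is nonzero on some test functions $\beta,\beta'$ supported in the given neighbourhoods. Every real test function is a difference of two squares, $\beta=(\zeta+\beta/4)^2-(\zeta-\beta/4)^2$, with $\zeta=1$ on its support. We may therefore take $\beta=\rho_1^2$ and $\beta'=\rho_2^2$.

For the exponential cutoff and disjointly supported $B,B'$, Duhamel's formula gives
\[
\tau_2(B,B')=\tfrac12\int_0^1\dd\alpha\,\Tr\{D_0,B\}e^{-\alpha P^2}\{D_0,B'\}e^{-(1-\alpha)P^2}.
\]
The kernel is an integral over $\alpha$ of products of derivatives of two periodized Gaussians, evaluated at $x-y$. In a small complex neighbourhood of any nonzero separation these products are holomorphic and bounded uniformly in $\alpha$. The kernel is therefore real analytic on the punctured torus, which is connected. It is not identically zero there, so its support is the whole torus.
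\end{proof}

This locates the threshold for decoupling. Take fields with momenta of order $K\to\infty$. By Theorem~\ref{main} the action tends to its free value when $\eta^2K\to0$. This means gauge and scalar amplitudes $o(\sqrt{K\Lambda})$, and graviton amplitudes $o(\sqrt{\Lambda/K})$. The graviton packets show that the condition cannot be relaxed to $\eta^2K=O(1)$.

\bigskip

A graviton of \emph{fixed} amplitude lies beyond the threshold, since for it $w\to\infty$. For periodic waves this regime can be controlled as well. Let $h$ and $A$ be smooth, transverse (traceless), of zero mean and of period $2\pi$ in each coordinate, and let $\phi=0$. The mean of \eqref{abelian} is a constant axial field $B=i\gamma_5\slashed\beta_0$, and I call $b=|\beta_0|$ the \emph{helicity} of the wave. Let $s(\eps,K)$ be the action per unit volume, in infinite volume, of the fields $\eps h(Kx)$ and $\eps KA(Kx)$.

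\begin{theorem}\label{growth}
Let $\chi\ge0$ be nonzero and let $b\neq0$. There is $\eps_0>0$ such that, uniformly for $0\le\eps\le\eps_0$ and $K\ge\Lambda$,
\be
s(\eps,K)=\frac{f_0\Lambda^4+2f_2\Lambda^2\,b^2\eps^4K^2}{4\pi^2}\,\Big(1+O\big(\eps+\Lambda/K\big)\Big).\label{uniform}
\ee
\end{theorem}

\begin{proof}
Set $\Lambda=1$ again. Let $H(\eps,k)$ be the operator \eqref{D} for the fields $\eps h,\eps A$ on the torus of side $2\pi$, with $P$ replaced by $P+k$. Rescaling and Bloch decomposition give
\be
s=K^4\int_{[-\frac12,\frac12]^4}\frac{\dd^4k}{(2\pi)^4}\Tr\chi\big(K^2H(\eps,k)^2\big).\label{bloch}
\ee
We have $\|H(\eps,k)-H(0,k)\|\le C\eps$. By the min-max principle, the ordered moduli of the eigenvalues differ from the free values $|n+k|$, $n\in\mathbb Z^4$, by at most $C\eps(1+|n+k|)$. Fix a small $k_0$ and take $\eps_0\ll k_0$. Up to $O(K^{-M})$ for every $M$, only the four lowest eigenvalues at $|k|\le k_0$ contribute.

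Let $\Pi$ be their spectral projection, and $\Pi_0$ the projection on constant spinors. Then $\iota=\Pi\Pi_0(\Pi_0\Pi\Pi_0)^{-1/2}$ is an isometry from $\mathbb C^4$ onto the range of $\Pi$. It is analytic in $(\eps,k)$~\cite{Kato} and commutes with $\gamma_5$. The four eigenvalues are those of the Hermitian matrix $m=\iota^*H\iota$, which anticommutes with $\gamma_5$.

At $\eps=0$ we have $m=\slashed k$. The term of first order in $\eps$ vanishes, because the fields have zero mean. At $k=0$ the first order perturbation acts on constant spinors as $V=\slashed A$. Second order perturbation theory thus gives the mean of $\frac i{16}\gamma^{abc}h_{bd}\del_ah_{dc}+VQ$, which is $B$. A Hermitian matrix anticommuting with $\gamma_5$ is a real combination of the $\gamma^\mu$ and the $i\gamma_5\gamma^\mu$. Hence
\[
m=\slashed k+\eps^2\big(\slashed\alpha+i\gamma_5\slashed\beta\big),
\]
with real analytic vectors $\alpha(\eps,k)$ and $\beta(\eps,k)$, and $\beta(0,0)=\beta_0\neq0$.

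Write $\beta=rO\beta_0$, where the number $r$ and the rotation $O$ are smooth in $(\eps,k)$ and equal to $1$ at the origin. Introduce the variable $l=r^{-1}O^{-1}(k+\eps^2\alpha)$. A spin rotation turns $m$ into $r(\slashed l+\eps^2B)$. Since $\del l/\del k=1+O(\eps+|k|)$, this is a valid change of variables, and its range contains the ball $|l|\le k_0/2$.

Let $\nu_\pm^2$ be the eigenvalues \eqref{eig} of $(\slashed l+\eps^2B)^2$. Then $|k|\le C(|l|+\eps^2)\le C'(\nu_\pm+\eps^2)$, so both $r$ and the Jacobian are $1+O(\eps+\nu_\pm)$. By the mean value theorem, replacing them by $1$ changes the integrand by at most
\[
C_M(\eps+1/K)\sum_\pm(1+K\nu_\pm)^{-M}.
\]
The computation \eqref{const} shows that $K^4\int\dd^4l\sum_\pm(1+K\nu_\pm)^{-M}\le C(1+\eps^4K^2)$ for $M>4$. Extending the integral to all $l$ costs less than any power of $1/K$. The main term is then \eqref{const} with $b$ replaced by $b\eps^2K$.
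\end{proof}

The circular graviton $\eps\Sigma(Kx^3)$ has $b=1/8$. In the range $\eps^2K\lesssim\Lambda$, Theorem~\ref{main} gives the leading terms of its action density as
\be
\frac{f_0\Lambda^4}{4\pi^2}-\frac{3f_0\Lambda^4\eps^2}{16\pi^2}+\frac{f_2\Lambda^2K^2\eps^4}{128\pi^2}.\label{circular}
\ee
The second term is the one in \eqref{old}. The third overtakes it when $\eps K$ is a few times $\Lambda$, and by Theorem~\ref{growth} it keeps growing for all larger $K$. The limits of small amplitude and of high momentum do not commute.

The growth is not confined to small amplitudes. Take the metric $\exp(2a\Sigma(Kx^3))$ in the $(1,2)$ plane, flat in the other directions, with $\sinh^2a\notin\mathbb Z$. In \eqref{D} the axial term of the rescaled operator is then exactly $ib\gamma^{123}$, with $b=\frac12\sinh^2a$. Restrict to spinors which depend only on $x^3$ and satisfy $i\gamma^{123}\psi=\psi$. On them $H^2=H_3^2+k_4^2$, where $H_3=H-\gamma^4k_4$. At $k_1=k_2=0$ the eigenvalues of $H_3$ are $b\pm(n+k_3)$, $n\in\mathbb Z$. Since $2b\notin\mathbb Z$, at $k_3=-b$ there is a simple eigenvalue $\lambda=0$, with $\del\lambda/\del k_3=1$. We can thus use $(k_1,k_2,\lambda,k_4)$ as local coordinates in \eqref{bloch}. For nonzero $\chi\ge0$, large $K$ and some $c,c',\delta>0$,
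\[
s\ge cK^4\int_{|\lambda|,|k_4|\le\delta}\dd\lambda\,\dd k_4\;\chi\big(K^2(\lambda^2+k_4^2)\big)\ge c'K^2 .
\]

The reason for the growth can be read in \eqref{eig}. The free Dirac operator vanishes at a single point of momentum space, and the action counts the states within a distance $\Lambda$ of that point. Helicity opens the point into a sphere, of radius about $b\eps^2K$. The states within $\Lambda$ of a two-dimensional sphere in four dimensions number $\Lambda^2$ times its area. The cutoff limits the eigenvalues of the Dirac operator, but it does not limit the momenta of the states which have small eigenvalues.

\bigskip

Let me say what has been assumed. The discussion is Euclidean and classical, the background is flat and massless, and the cutoff is smooth. Theorem~\ref{main} covers arbitrary fields up to the threshold $\eta^2K\sim\Lambda$, but beyond it I have treated only periodic waves. I have not constructed the correlation functions of a quantum theory.

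Within these limits, formula \eqref{old} stands as the quadratic action, and for a lone real scalar it is the full leading term. The conclusion that short waves leave distinct points disconnected does not extend to the nonlinear theory. Two helical gravitational packets interact across the gap between them, with a strength which stays finite as their frequency tends to infinity, even though their amplitude tends to zero. What passes from one to the other is carried by the slow beats, so it gives no evidence that distances below $1/\Lambda$ can be resolved. Quantum gravity may still have no use for points, but the classical spectral action does not isolate them from one another.

\end{document}
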